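\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{parskip}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\BIC}{BIC}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Exc}{Exc}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\Vbar}{\overline{\mathcal{V}}}
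\newcommand{\ramp}{\underline{\lambda}}
\newcommand{\Habs}{\calH_{\mathrm{abs}}}
\newcommand{\Hres}{\calH_{\mathrm{res}}}

\title{A product formula for classes of strata of exact differentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Benirschke proved that the closure of a stratum of exact differentials has its class in the divisorial tautological ring of the moduli space of multi-scale differentials. We give a short proof that uses neither blowups nor recursion. It shows that in every genus, and for every ramification profile, the class is an explicit product of divisor classes.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Motivation: Hurwitz cycles and periods}
Up to an additive constant, a branched cover $f:X\to\PP^1$ is the same thing as a meromorphic differential $df$ without absolute periods. Hurwitz spaces can therefore be studied as subvarieties of strata of differentials. Benirschke \cite{Ben26} computed the classes of their closures in the moduli space of multi-scale differentials. By pushing forward to $\overline{\mathcal M}_{g,n}$ he recovered the theorem of Faber and Pandharipande \cite{FP05} that admissible cover cycles are tautological. The purpose of this paper is to simplify the computation on the space of multi-scale differentials.

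\subsection{Strata of exact differentials}
Let $\mu$ be a tuple of integers with sum $2g-2$ and let $\calP(\mu)$ be the projectivized stratum of differentials $(X,\omega)$ of type $\mu$. We write $P$ for the set of marked poles and $Z$ for the remaining marked points, which we call zeros. The {\em stratum of exact differentials} $\Exc(\mu)\subseteq\calP(\mu)$ is defined by the vanishing of all periods over $H_1(X\setminus P)$. It is empty if there are no poles, so in this introduction we assume $P\neq\emptyset$.

Let $\ramp=(\lambda_1,\ldots,\lambda_m)$ be a ramification profile, where the partition $\lambda_1$ describes the fiber over $\infty$ and $\lambda_i$ has $l(\lambda_i)$ parts. The associated tuple $\mu$ has the entries $-\lambda_{1,k}-1$ and $\lambda_{i,k}-1$ for $i\geq2$. Thus $Z$ is divided into $m-1$ subsets, the {\em finite fibers}. The {\em stratum of $\ramp$-exact differentials} $\Exc_{\ramp}\subseteq\Exc(\mu)$ is the locus where in addition the period between any two points of the same finite fiber is zero.

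We take closures in the moduli space of multi-scale differentials $\overline{\calP}(\mu)$ of \cite{BCGGM}. Let $\xi=c_1(\calO(-1))$, and let $\BIC$ be the set of two-level graphs without horizontal edges. For $\Gamma\in\BIC$ let $D_\Gamma$ be the corresponding boundary divisor and $\ell_\Gamma$ the least common multiple of the prong numbers of the edges. The classes $\xi$ and $[D_\Gamma]$ generate the {\em divisorial tautological ring}.

The formula involves the following integers:
\begin{align*}
r&=2g+|P|-1, & r(\Gamma)&=\sum_{v\text{ bottom vertex}}(2g_v+p_v-1)-h(\Gamma),\\
r_{\ramp}&=r+\sum_{i=2}^m\bigl(l(\lambda_i)-1\bigr), & r_{\ramp}(\Gamma)&=r(\Gamma)+b_1(G_\Gamma).
\end{align*}
Here $g_v$ is the genus of $v$, the number $p_v$ counts the edges and marked poles at $v$, and $h(\Gamma)$ is the number of top vertices without a marked pole. The vertices of the bipartite graph $G_\Gamma$ are the bottom vertices of $\Gamma$ and the finite fibers. Each marked zero on the bottom level gives an edge of $G_\Gamma$, joining its vertex to its fiber.

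\begin{theorem}\label{thm:main}
In the rational Chow ring of $\overline{\calP}(\mu)$ we have
\[
[\overline{\Exc}(\mu)]=(-1)^r\prod_{j=1}^{r}\Bigl(\xi+\sum_{\Gamma\in\BIC,\ r(\Gamma)\geq j}\ell_\Gamma[D_\Gamma]\Bigr).
\]
For every ramification profile $\ramp$, the class $[\overline{\Exc}_{\ramp}]$ is given by the same formula with $r_{\ramp}$ and $r_{\ramp}(\Gamma)$ in place of $r$ and $r(\Gamma)$. In particular both classes belong to the divisorial tautological ring.
\end{theorem}

This contains \cite[Thm.~1.1]{Ben26}, which asserts membership in the divisorial tautological ring and the existence of an algorithm for the class. Closed formulas are given there for $g\leq1$ and for loci defined by residue conditions. The more general \cite[Thm.~4.1]{Ben26}, about globally defined local systems on generalized strata, is covered by Theorem~\ref{thm:general} and Corollary~\ref{cor:generalized}.

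\subsection{Earlier work}
From \cite{Ben26} we take the description of the loci by local systems, the evaluation section on the Deligne extension, and the idea of applying Mumford's relation. No result of that paper is used. Log periods and the level filtration come from \cite{Ben23}, and local equations for closures of linear subvarieties, including Hurwitz spaces, were found in \cite{BDG}. We reprove the part we need in Lemma~\ref{lem:logperiods}.

The closest precedent for our method is the work of Costantini, M\"oller and Zachhuber \cite{CMZ}, extended to linear submanifolds in \cite{CMS}. They compute the Chern character of the logarithmic cotangent bundle by comparing it with a Deligne extension, from which it differs by the same levelwise scaling factors that appear below. For a single residue condition our formula is the divisor relation of \cite[Prop.~7.6]{Sau19} and \cite[Prop.~8.3]{CMZ}. What we add is the use of the rescaled bundle to cut out the closure, and the determination of its Chern roots.

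\subsection{Outline}
On the open stratum, integration defines a section of $\calV^*\otimes\calO(1)$, where $\calV$ is the local system of cycles whose periods should vanish. If $\calV$ is extended by its Deligne extension, the section acquires excess zeros in the boundary, because all periods on lower levels tend to zero. In \cite{Ben26} these are removed by an iterated blowup along non-reduced centers. This requires intersection theory on singular stacks and a recursion over boundary strata.

We keep the space and change the bundle: every cycle is divided by the scaling parameter of its level. The section is then transverse, and its zero locus is exactly the closure (Proposition~\ref{prop:zerolocus}). The new bundle arises from the Deligne extension by elementary modifications along the divisors $D_\Gamma$. If these are performed in order of decreasing rank, each of them changes the Chern character as it would for a sum of line bundles (Proposition~\ref{prop:chern}). The top Chern class is then the product in Theorem~\ref{thm:main}.

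\section{Preliminaries}\label{sec:prelim}

Homology has complex coefficients and Chow rings have rational coefficients. We abbreviate $B=\overline{\calP}(\mu)$. For the sake of Corollary~\ref{cor:generalized} we allow $X$ to be disconnected, as in \cite[Sec.~4]{CMZ}. Then $\calP(\mu)$ is a product of strata modulo the diagonal $\CC^*$, and $\ell_\Gamma=1$ if $\Gamma$ has no edges.

\subsection{Moduli space of multi-scale differentials}\label{sec:charts}
We recall the local structure of $B$ from its construction in \cite{BCGGM}; see also \cite[Secs.~3--6]{CMZ}. The stack $B$ is a smooth proper Deligne--Mumford stack with normal crossing boundary. The divisors $D_\Gamma$ for $\Gamma\in\BIC$ are smooth \cite[Sec.~5]{CMZ}.

Let $x\in B$ be a point whose level graph has levels $0,-1,\ldots,-L$. For $1\leq i\leq L$ let $\Gamma_i\in\BIC$ be the graph obtained by keeping only the level passage directly above level $-i$. Let $X_i$ be the normalization of the part of the curve on level $-i$. We denote by $Z_i\subseteq X_i$ the marked zeros and upper ends of vertical edges, and by $P_i\subseteq X_i$ the other marked points and preimages of nodes. Let
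\[
W_i\subseteq H^1(X_i\setminus P_i,Z_i)
\]
be the annihilator of the following sums of small positively oriented loops.
\begin{enumerate}
\item[(a)] {\em Matching residues.} For each horizontal node on level $-i$, the sum of the loops around its two preimages.
\item[(b)] {\em Global residue condition.} For each connected component $Y$ of the part of the curve above level $-i$ that has no marked pole, the sum of the loops around the points where $Y$ is attached to $X_i$.
\end{enumerate}
There is an orbifold chart $U$ of $B$, a polydisc centered at $x$, with the following properties.
\begin{enumerate}
\item[(M1)] Among the coordinates are $t_1,\ldots,t_L$ and one coordinate $q_e$ for each horizontal edge. The boundary is $\{\prod t_i\prod q_e=0\}$. We have $D_{\Gamma_i}\cap U=\{t_i=0\}$, and no other $D_\Gamma$ meets $U$. At the node $e$ the universal curve has an equation $yz=f_e$, where $f_e$ is a constant multiple of a monomial in $t$ and $q$.
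\item[(M2)] Let $\omega$ generate $\calO(-1)$ over $U$, and put
\[
S=\{t=q=0\},\qquad T_i=\prod_{k=1}^i t_k^{\ell_{\Gamma_k}},\qquad T_0=1.
\]
Away from the nodes and marked poles, $\omega/T_i$ is holomorphic near the components of level $-i$. Over $S$ it restricts on these components to the twisted differential $\eta_i$. The latter is holomorphic outside $P_i$ and has simple poles at horizontal nodes.
\item[(M3)] The cohomology classes of $\eta_0,\ldots,\eta_L$ define an open embedding $S\to\prod_{i=0}^L\PP(W_i)$.
\end{enumerate}
We scale $y$ and $z$ so that they are defined on a neighborhood of the {\em neck} $\{|y|,|z|\leq1\}$. At a vertical node, $y$ is the coordinate on the upper branch.

\subsection{Chern classes}
By GAGA for proper stacks \cite{PY16}, analytic vector bundles on $B$ or $D_\Gamma$, and maps between them, are algebraic. We use two further standard facts.
\begin{enumerate}
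\item[(C1)] Consider a family of stable pointed curves over a smooth base, with smooth fibers outside a normal crossing divisor. The Deligne extension of the first homology of the compact fibers has vanishing Chern classes. Indeed, the Hodge filtration makes it an extension of $\EE^*$ by the Hodge bundle $\EE$, and $c(\EE)c(\EE^*)=1$ by \cite[\S5]{Mum83}; see also \cite{EV02}.
\item[(C2)] If $\iota:D\to B$ is a smooth divisor with normal bundle $N$ and $F$ is a vector bundle on $D$, then $\ch(\iota_*F)=\iota_*(\ch(F)\td(N)^{-1})$. This is Riemann--Roch for a closed embedding \cite[\S15.2]{Ful98}. Its proof by deformation to the normal bundle applies to the Chow groups of stacks of \cite{Vis89}.
\end{enumerate}

\section{Local systems on strata}

\subsection{Globally defined local systems}
Let $\calH$ be the local system on $\calP(\mu)$ with fiber $H_1(X\setminus P,Z)$, and let $\partial:\calH\to\CC^Z$ be the boundary map. Its kernel $\Habs$ has fiber $H_1(X\setminus P)$ and contains the trivial local system $\Hres$ spanned by the loops around the poles.

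\begin{definition}[{\cite{Ben26}}]
A local system $\calV\subseteq\calH$ is {\em globally defined} if $\calV\subseteq\Hres$ or $\calV\supseteq\Habs$. Explicitly, $\calV$ is either spanned by fixed linear combinations of the loops around the poles, or equal to $\partial^{-1}(A)$ for a fixed subspace $A\subseteq\CC^Z$. We write $\Ann(\calV)\subseteq\calP(\mu)$ for the locus where all periods over $\calV$ vanish.
\end{definition}

Thus $\Exc(\mu)=\Ann(\Habs)$. Likewise $\Exc_{\ramp}=\Ann(\calH_{\ramp})$ for $\calH_{\ramp}=\partial^{-1}(A_{\ramp})$, where $A_{\ramp}$ consists of the vectors whose entries sum to zero on each finite fiber. From now on $\calV$ is globally defined, of rank $n$.

\subsection{The level filtration}
In a chart $U$ as above, let $\Sigma$ be a smooth fiber with its poles removed. The vanishing cycle $\sigma_e\subseteq\Sigma$ is the circle $|y|=|z|$ in the neck of $e$, oriented by increasing $\arg y$. Let $\Sigma_i\subseteq\Sigma$ be the subsurface, bounded by vanishing cycles, that degenerates to the levels $\leq-i$. Write $V\subseteq H=H_1(\Sigma,Z)$ for the fiber of $\calV$ and set
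\[
H^{(i)}=\operatorname{im}\bigl(H_1(\Sigma_i,Z\cap\Sigma_i)\to H\bigr),\qquad V_i=V\cap H^{(i)}.
\]
Then $V=V_0\supseteq V_1\supseteq\dots\supseteq V_{L+1}=0$.

For $1\leq i\leq L$ the surface $\Sigma_i$ is the bottom subsurface of the two-level graph $\Gamma_i$. This graph determines the pair $(\Sigma,\Sigma_i)$ up to orientation preserving homeomorphisms that respect the markings, and such homeomorphisms preserve $V$. Hence
\[
r_{\calV}(\Gamma_i):=\dim V_i
\]
depends only on $\Gamma_i$. We call a basis $\gamma_1,\ldots,\gamma_n$ of $V$ {\em adapted} if each $V_i$ is spanned by an initial segment of it.

\begin{lemma}\label{lem:ranks}
Suppose $X$ is connected and $P\neq\emptyset$. Then $\Habs$ and $\calH_{\ramp}$ have ranks $r$ and $r_{\ramp}$, and
\[
r_{\Habs}(\Gamma)=r(\Gamma),\qquad r_{\calH_{\ramp}}(\Gamma)=r_{\ramp}(\Gamma).
\]
\end{lemma}

\begin{proof}
The ranks are $b_1(\Sigma)=r$ and $b_1(\Sigma)+\dim A_{\ramp}=r_{\ramp}$. For the rest we work at a general point of $D_\Gamma$. The kernel of $\partial$ on $H^{(1)}$ is the image of the last map in the exact sequence
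\[
0=H_2(\Sigma)\to H_2(\Sigma,\Sigma_1)\to H_1(\Sigma_1)\to H_1(\Sigma).
\]
We have $b_1(\Sigma_1)=\sum_v(2g_v+p_v-1)$. By excision the compact components of the top subsurface form a basis of $H_2(\Sigma,\Sigma_1)$, and there are $h(\Gamma)$ of them. This proves the first equality.

Passing to $\calH_{\ramp}$ adds the dimension of $A_{\ramp}\cap\partial H^{(1)}$. This space consists of the vectors supported on the bottom zeros that sum to zero on each finite fiber and on each bottom vertex. It is therefore $H_1(G_\Gamma)$.
\end{proof}

\subsection{The Deligne extension and log periods}
For $\gamma\in H$ let $\langle\gamma,\sigma_e\rangle$ be the intersection number, where crossing the neck from $|y|=1$ to $|z|=1$ counts positively. By the Picard--Lefschetz formula,
\begin{equation}\label{eq:frame}
\overline\gamma=\gamma-\sum_e\langle\gamma,\sigma_e\rangle\frac{\log f_e}{2\pi\sqrt{-1}}\,\sigma_e
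\end{equation}
is single valued on the complement of the boundary in $U$. Each $V_i$ is invariant under the Dehn twists in the $\sigma_e$, so if $\gamma\in V_i$ then every term of \eqref{eq:frame} lies in $V_i$. The {\em Deligne extension} $\Vbar$ \cite{Del70} is the vector bundle on $B$ with local frames $\overline\gamma_1,\ldots,\overline\gamma_n$.

The next lemma contains all the analysis we need. It is a version of results of \cite{Ben23}.

\begin{lemma}\label{lem:logperiods}
Let $\gamma\in H^{(i)}$.
\begin{enumerate}
\item The log period $\alpha_\gamma=T_i^{-1}\int_{\overline\gamma}\omega$ extends holomorphically to $U$.
\item Suppose $\langle\gamma,\sigma_e\rangle=0$ for all horizontal edges $e$. Then $\alpha_\gamma|_S=\phi_\gamma([\eta_i])$ for a linear form $\phi_\gamma$ on $W_i$. This form depends linearly on $\gamma$, and it is nonzero if $\gamma\notin H^{(i+1)}$.
\end{enumerate}
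\end{lemma}

\begin{proof}
(1) Let $c_e$ be a path in the neck of $e$ from $y=1$ to $z=1$ with $\int_{c_e}dy/y=\log f_e$. Represent $\gamma$ by a chain in $\Sigma_i$ that avoids the necks around $\partial\Sigma_i$ and meets each neck inside $\Sigma_i$ in $\langle\gamma,\sigma_e\rangle c_e$. By (M2), the part of the chain outside the necks contributes a holomorphic function to $\alpha_\gamma$. On a neck inside $\Sigma_i$ take the Laurent expansion
\[
\frac{\omega}{T_i}=\Bigl(a_0+\sum_{k>0}a_ky^k+\sum_{k>0}b_kz^k\Bigr)\frac{dy}{y}.
\]
The $a_k$ are Cauchy integrals over $|y|=1$ and the $b_k$ are Cauchy integrals over $|z|=1$. By (M2) they are holomorphic on $U$ and decay geometrically, locally uniformly. Together with its logarithmic term in \eqref{eq:frame}, the neck contributes $\langle\gamma,\sigma_e\rangle$ times
\begin{equation}\label{eq:neck}
\int_{c_e}\frac{\omega}{T_i}-a_0\log f_e=\sum_{k>0}(a_k+b_k)\frac{f_e^k-1}{k},
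\end{equation}
which is holomorphic on $U$.

(2) Now the chain crosses only vertical necks. Over $S$ the form $\omega/T_i$ vanishes on all levels below $-i$. So on $S$ we have $f_e=b_k=0$, and \eqref{eq:neck} equals $-\sum_{k>0} a_k/k$. This is $\int_{y=1}^{y=0}\eta_i$ if the upper end of $e$ has level $-i$, and zero if it is lower. Hence
\[
\alpha_\gamma|_S=\int_{\gamma'}\eta_i,
\]
where $\gamma'\in H_1(X_i\setminus P_i,Z_i)$ is the part of the chain on level $-i$. Let $\phi_\gamma$ be the restriction of $\gamma'$ to $W_i$. By (M3) it is determined by $\alpha_\gamma|_S$, so it is linear in $\gamma$.

The surface $X_i\setminus P_i$ is obtained from a subsurface of $\Sigma$ by collapsing each circle shared with $\Sigma_{i+1}$ to a point. This gives a map
\[
H_1(X_i\setminus P_i,Z_i)\to H_1(\Sigma,Z\cup\Sigma_{i+1})
\]
that sends $\gamma'$ to the image of $\gamma$. It sends a cycle of type (a) to $\sigma_e-\sigma_e=0$. It also kills a cycle of type (b): up to sign and up to curves in $\Sigma_{i+1}$, such a cycle is the boundary of the compact subsurface of $\Sigma$ corresponding to $Y$.

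If $\phi_\gamma=0$, then $\gamma'$ is a combination of cycles of types (a) and (b). So $\gamma$ maps to zero in $H_1(\Sigma,Z\cup\Sigma_{i+1})$, and the exact sequence of the triple $(\Sigma,Z\cup\Sigma_{i+1},Z)$ gives $\gamma\in H^{(i+1)}$.
\end{proof}

\section{The class of strata of exact differentials}

For an effective divisor $M=\sum_{\Gamma\in\BIC}m_\Gamma D_\Gamma$ and $1\leq j\leq n$ we write
\[
M_j=\sum_{r_{\calV}(\Gamma)\geq j}m_\Gamma D_\Gamma .
\]
The case of interest is the divisor $\Delta=\sum_{\Gamma}\ell_\Gamma D_\Gamma$. By Lemma~\ref{lem:ranks}, Theorem~\ref{thm:main} is a special case of the following statement.

\begin{theorem}\label{thm:general}
Let $\calV$ be a globally defined local system of rank $n$. Then
\[
[\overline{\Ann(\calV)}]=(-1)^n\prod_{j=1}^n\bigl(\xi+[\Delta_j]\bigr)\in\CH^n(B).
\]
\end{theorem}

\subsection{Rescaling the Deligne extension}
Near $D_\Gamma$, the classes in $\calV$ that come from the bottom subsurface of $\Gamma$ form a flat subbundle. It extends to a subbundle $\calF_\Gamma\subseteq\Vbar$, defined on an analytic neighborhood of $D_\Gamma$. In a chart with an adapted basis, $\calF_\Gamma$ is spanned by the $\overline\gamma_j$ with $j\leq r_{\calV}(\Gamma)$.

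We define a locally free subsheaf $\Vbar_M\subseteq\Vbar\otimes\calO(M)$ by
\begin{equation}\label{eq:rescaled}
\Vbar_M|_U=\bigoplus_{j=1}^n\calO_U(M_j)\,\overline\gamma_j
\end{equation}
for an adapted basis. Compare the pole orders of the coefficients in this frame. A section of $\Vbar\otimes\calO(M)$ belongs to \eqref{eq:rescaled} if and only if, for every $\Gamma$, it lies in $\Vbar+\calF_\Gamma(m_\Gamma D_\Gamma)$ near the general points of $D_\Gamma$. This condition involves no choices, so the local definitions glue to a vector bundle on $B$. We put
\[
\calE=\Vbar_\Delta .
\]
If $\gamma_j\in V_i\setminus V_{i+1}$, then $r_{\calV}(\Gamma_k)\geq j$ holds exactly for $k\leq i$, so $T_i$ is a local equation of $\Delta_j$. Thus the rescaled cycles $\overline\gamma_j/T_i$ form a frame of $\calE$.

\subsection{The zero locus of the evaluation section}

\begin{proposition}\label{prop:zerolocus}
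Integration extends to a section $s$ of $\calE^*\otimes\calO(1)$ on $B$. Its zero scheme is $\overline{\Ann(\calV)}$. This is either empty, or smooth of codimension $n$ and transverse to all boundary strata.
\end{proposition}

\begin{proof}
In the frame above, the components of $s$ are the log periods $\alpha_j=T_i^{-1}\int_{\overline\gamma_j}\omega$, where $\gamma_j\in V_i\setminus V_{i+1}$. They are holomorphic by Lemma~\ref{lem:logperiods}(1).

Let $s(x)=0$ and take a chart centered at $x$. We claim that $V$ has zero intersection with all horizontal vanishing cycles. This is clear if $\calV\subseteq\Hres$. If $\calV\supseteq\Habs$, there are no horizontal nodes at all. Indeed, a horizontal node $e$ on level $-i$ would give $\sigma_e\in V_i$, and hence a section $\sigma_e/T_i$ of $\calE$. The value of $s$ on this section at $x$ is $2\pi\sqrt{-1}$ times the residue of $\eta_i$ at a simple pole, which is not zero.

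So Lemma~\ref{lem:logperiods}(2) applies. For each $i$ the $\gamma_j\in V_i\setminus V_{i+1}$ are linearly independent modulo $H^{(i+1)}$, so they give linearly independent forms $\phi_{\gamma_j}$ on $W_i$. All these forms vanish at $x$. By (M3), the functions $\alpha_1|_S,\ldots,\alpha_n|_S$ have linearly independent differentials at $x$. Therefore $(t,q,\alpha_1,\ldots,\alpha_n)$ is part of a coordinate system at $x$.

It follows that the zero scheme is smooth of codimension $n$ and transverse to the boundary strata. In particular it is the closure of its intersection with $\calP(\mu)$, which is $\Ann(\calV)$.
\end{proof}

\subsection{The Chern classes of the rescaled extension}

\begin{lemma}\label{lem:vanishing}
The bundles $\Vbar$ on $B$ and $\calF_\Gamma|_{D_\Gamma}$ on $D_\Gamma$ have vanishing Chern classes.
\end{lemma}

\begin{proof}
If $\calV\subseteq\Hres$, both bundles are trivialized by fixed combinations of loops around poles. Assume $\calV\supseteq\Habs$ and consider $\calF_\Gamma|_{D_\Gamma}$. As we use rational coefficients, we may pass to the finite \'etale cover of $D_\Gamma$ on which the edges of $\Gamma$ are labeled.

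Let $\Sigma'$ be the bottom subsurface of $\Gamma$, and let $V'\subseteq V$ be the corresponding fiber of $\calF_\Gamma$. Consider the filtration
\[
K\subseteq C\subseteq V',
\]
where $C$ is the image of $H_1(\Sigma')$, and $K$ is spanned by the peripheral loops of $\Sigma'$, that is, its boundary circles and the loops around its punctures. In every chart these subspaces are invariant under the Dehn twists in the $\sigma_e$. So \eqref{eq:frame} turns them into a filtration of $\calF_\Gamma$ by subbundles. Along $D_\Gamma$, the piece $K$ is trivialized by a basis chosen among the labeled loops. The piece $V'/C$ is identified by $\partial$ with a fixed subspace of $\CC^Z$, so it is trivial too.

The kernel of $H_1(\Sigma')\to H$ lies in the radical of the intersection form of $\Sigma'$, and this radical is spanned by the peripheral loops. Hence $C/K$ is the first homology of the closed surface obtained by capping off $\Sigma'$. This local system has no monodromy around $D_\Gamma$, and on the interior of $D_\Gamma$ it is the first homology of the bottom level curves. Modulo $K$, the only terms left in \eqref{eq:frame} are those of the nodes of these curves. So the restriction of the piece $C/K$ to $D_\Gamma$ is the sum, over the bottom vertices, of the Deligne extensions in (C1). Its Chern classes vanish.

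The same argument, with $B$ and $\Sigma$ in place of $D_\Gamma$ and $\Sigma'$, applies to $\Vbar$.
\end{proof}

The splitting \eqref{eq:rescaled} is only local, but it gives the correct Chern character.

\begin{proposition}\label{prop:chern}
For every effective divisor $M=\sum m_\Gamma D_\Gamma$ we have
\[
\ch(\Vbar_M)=\sum_{j=1}^n e^{[M_j]}.
\]
\end{proposition}

\begin{proof}
We use induction on $\sum m_\Gamma$. The case $M=0$ is Lemma~\ref{lem:vanishing}. Otherwise choose, among the graphs with $m_\Gamma>0$, one for which $k=r_{\calV}(\Gamma)$ is smallest, and put $M'=M-D_\Gamma$. By this choice,
\[
M_j=M\ \text{ and }\ M'_j=M'\quad\text{for } j\leq k,\qquad\qquad M_j=M'_j\leq M'\quad\text{for } j>k.
\]
Restrict the inclusion $\Vbar_M\subseteq\Vbar\otimes\calO(M)$ to $\iota:D_\Gamma\to B$. In \eqref{eq:rescaled}, the summands with $j>k$ map to zero and the others map onto $\calF_\Gamma(M)|_{D_\Gamma}$. We obtain an exact sequence
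\[
0\to\Vbar_{M'}\to\Vbar_M\to\iota_*\bigl(\calF_\Gamma(M)|_{D_\Gamma}\bigr)\to0.
\]
By Lemma~\ref{lem:vanishing} and (C2), the last term has the same Chern character as $k$ copies of $\calO(M)/\calO(M')$. Hence
\[
\ch(\Vbar_M)=\sum_{j=1}^ne^{[M'_j]}+k\bigl(e^{[M]}-e^{[M']}\bigr)=\sum_{j=1}^ne^{[M_j]}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:general} and \ref{thm:main}]
With rational coefficients the Chern character determines the Chern classes. So Proposition~\ref{prop:chern} for $M=\Delta$ gives
\begin{equation}\label{eq:total}
c_{\calV}:=c\bigl(\calE^*\otimes\calO(1)\bigr)=\prod_{j=1}^n\bigl(1-\xi-[\Delta_j]\bigr).
\end{equation}
By Proposition~\ref{prop:zerolocus}, the closure $\overline{\Ann(\calV)}$ is the zero scheme of a regular section of this bundle. Its class is therefore the part of degree $n$ of \eqref{eq:total}. This proves Theorem~\ref{thm:general}. Theorem~\ref{thm:main} follows by taking $\calV=\Habs$ and $\calV=\calH_{\ramp}$ and applying Lemma~\ref{lem:ranks}.
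\end{proof}

\subsection{Generalized strata}
A compactified generalized stratum \cite[Sec.~4]{CMZ} is a space $B^{\calR}=\overline{\Ann(\calR)}\subseteq B$, where $X$ may be disconnected and $\calR\subseteq\Hres$ encodes the residue conditions. By Proposition~\ref{prop:zerolocus} it is smooth, and the $D_\Gamma$ restrict to its non-horizontal boundary divisors. The local system $\calV+\calR$ is again globally defined and cuts out the same locus in $\Ann(\calR)$ as $\calV$. So we may assume $\calR\subseteq\calV$.

\begin{corollary}\label{cor:generalized}
Let $k$ be the rank of $\calV/\calR$. The class of $\overline{\Ann(\calV)}$ in $\CH^k(B^{\calR})$ is the restriction of the degree $k$ part of $c_{\calV}/c_{\calR}$, where $c_{\calV}$ and $c_{\calR}$ are the products \eqref{eq:total}. In particular it is an explicit polynomial in $\xi$ and the $[D_\Gamma]$.
\end{corollary}

\begin{proof}
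The level filtration of $\calR$ is induced by that of $\calV$. So an adapted basis for $\calR$ is contained in an adapted basis for $\calV$, and the rescaled extension $\calE_{\calR}$ of $\calR$ is a subbundle of $\calE$. Over $B^{\calR}$ the section $s$ vanishes on $\calE_{\calR}$, so it is a section of $(\calE/\calE_{\calR})^*\otimes\calO(1)$. This bundle has rank $k$ and total Chern class $c_{\calV}/c_{\calR}$. By Proposition~\ref{prop:zerolocus}, the zero scheme of the section is $\overline{\Ann(\calV)}$, which is empty or of codimension $k$ in $B^{\calR}$.
\end{proof}

\section{Low genus crosschecks}

The following two examples compare Theorem~\ref{thm:main} with direct counts of covers. They play no role in the proof.

\subsection*{Genus zero}
Let $\ramp=((2),(2),(1,1))$, so that $\mu=(-3,1,0,0)$ and $r_{\ramp}=1$. The only graph with $r_{\ramp}(\Gamma)=1$ has the two points of order zero on its bottom vertex, and it has $\ell_\Gamma=1$. Since $\xi=-2\psi_1$, the class $-\xi-[D_\Gamma]$ has degree $2-1=1$. It counts the cover $z\mapsto z^2$ with marked fiber $\{1,-1\}$.

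\subsection*{Genus one}
Let $\mu=(-p,a,b)$ with $a,b\geq1$ and $p=a+b$. Then $B$ is a surface and $r=2$. The graphs with $r(\Gamma)>0$ have two vertices, with the pole on a rational top vertex. We group the divisors $\ell_\Gamma D_\Gamma$ as follows.
\begin{itemize}
\item In $C_b$ the bottom vertex is elliptic and carries only the zero of order $b$. Here $r(\Gamma)=2$.
\item In $E_b$ there are two edges and the bottom vertex carries only that zero. Here $r(\Gamma)=1$.
\item In $F$ there are two edges and the bottom vertex carries both zeros. Here $r(\Gamma)=1$.
\end{itemize}
Define $C_a$ and $E_a$ symmetrically. Then $\Delta_2=C_a+C_b$ and $\Delta_1=\Delta_2+E_a+E_b+F$. The formulas for $\xi$ and for normal bundles in \cite[Secs.~7--8]{CMZ}, with the $\psi$-integrals of \cite{BSSZ}, give $\xi C_b=\xi F=0$ and
\[
\xi^2=\frac{(p-1)^2(a^2+b^2-1)-1}{24},\quad
\xi E_b=-\frac{(p-1)(b^3-b)}{12},\quad
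C_b(\xi+\Delta_1)=\frac{(b^2-1)^2}{24}.
\]
Adding these terms and the symmetric ones, we find
\[
\deg\,[\overline{\Exc}(\mu)]=(\xi+\Delta_1)(\xi+\Delta_2)=\frac{ab(a-1)(b-1)}{12}.
\]
This should be the weighted number of covers of degree $d=p-1$ whose monodromy consists of three cycles of lengths $d$, $a+1$ and $b+1$. For $a=1$ there are none, since $b+1>d$. For $a=2$ we count the $3$-cycles whose product with a fixed $d$-cycle is again a $d$-cycle, and divide by $d$. The result is $\binom d3/d=b(b-1)/6$, as predicted.

\end{document}
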